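\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{defn}{\par\medskip\noindent{\it Definition:\/} }{\par\medskip}

\title[$L^p$ norms of extremal eigenfunctions]{$L^p$ norms of extremal eigenfunctions of quantum integrable Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The highest weight spherical harmonics on $S^2$ lie at the edge of the joint spectrum, and their $L^p$ norms grow like $\lambda^{\frac{p-2}{4p}}$. We show that every quantum integrable Laplacian with non-degenerate singularities, in dimension at least two, has joint eigenfunctions which grow at least this fast. This gives a short proof of a theorem of Toth and Zelditch and removes the $\epsilon$ from their exponent. The eigenfunctions are ground states of a function of the commuting operators, and no normal form is needed to estimate them.
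\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper deals with lower bounds for the $L^p$ norms of eigenfunctions
$$\Delta\phi=\lambda^2\phi,\qquad \|\phi\|_{L^2}=1,$$
on a compact connected Riemannian manifold $(M,g)$ of dimension $n$, without boundary. The setting is that of Toth and Zelditch \cite[\S2.1]{TZ2}; see also \cite[\S3.2]{Z}. Thus $\Delta$ is {\it quantum completely integrable}: there are commuting self-adjoint classical pseudodifferential operators of order one,
$$P_1=\sqrt\Delta,\ P_2,\ \dots,\ P_n,$$
whose principal symbols $p_j$ have independent differentials on a dense open set. The Hamilton flows of the $p_j$ define an $\R^n$-action on $T^*M-0$. We extend its moment map $\PP=(p_1,\dots,p_n)$ by $0$ on the zero section. A point of $T^*M-0$, or its orbit, is {\it singular} if $d\PP$ has rank less than $n$ there. Eliasson's non-degeneracy condition on singular orbits is recalled in \S\ref{END}.

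\begin{theo}\label{LP}
Let $n\ge2$, and let $\Delta$ be quantum completely integrable with Eliasson non-degenerate singular orbits. Then there is $C>0$ such that every orthonormal basis of joint eigenfunctions of $P_1,\dots,P_n$ contains a sequence $\phi_k$, with $\lambda_k\to\infty$, for which
$$\|\phi_k\|_{L^\infty}\ge C^{-1}\lambda_k^{\frac14},\qquad
\|\phi_k\|_{L^p}\ge C^{-1}\lambda_k^{\frac{p-2}{4p}}\quad(2<p<\infty).$$
\end{theo}

Theorem 1 of \cite{TZ2} asserts these bounds, with a loss of $\lambda_k^{-\epsilon}$, unless $(M,g)$ is a flat torus. It follows from Theorem \ref{LP}, since $M$ is a flat torus when $n=1$. (Flat tori of higher dimension violate the non-degeneracy hypothesis; see \S\ref{REM}.) For $n=2$ and $2<p\le6$, the lower bound now agrees up to a constant with Sogge's universal upper bound \cite{S}.

The proof has a geometric half and an analytic half. The first produces a conserved quantity with a quadratic well along a set of dimension less than $n$. Let $\pi:T^*M\to M$ be the projection.

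\begin{lem}\label{WELL}
Under the hypotheses of Theorem \ref{LP}, there is a real quadratic polynomial $f$ on $\R^n$ with the following properties. The zero set $Z$ of $F=f\circ\PP$ is a non-empty finite union of compact submanifolds of $T^*M-0$ of dimension at most $n-1$, and
\begin{equation}\label{GROWTH}
F(x,\xi)\ge C^{-1}\dist(x,\pi(Z))^2\qquad\text{on }T^*M.
\end{equation}
\end{lem}

The second half places joint eigenfunctions at the bottom of the well. It requires no non-degeneracy.

\begin{lem}\label{MASS}
Let $f$ be a real polynomial such that $F=f\circ\PP$ vanishes somewhere on $T^*M-0$. Let $\rho:M\to[0,1]$ be a Lipschitz function with $F(x,\xi)\ge\rho(x)^2$ on $T^*M$. Then every orthonormal basis of joint eigenfunctions contains a sequence $\phi_k$, with $\lambda_k\to\infty$, such that
$$\int_M\rho^2|\phi_k|^2\,d\mathrm{vol}\le C\lambda_k^{-1}.$$
\end{lem}

Together the lemmas put half the mass of $\phi_k$ in a set of volume $O(\lambda_k^{-1/2})$, and H\"older's inequality gives the theorem.

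That last step is taken from \cite{TZ2}, where it is also pointed out that singular orbits lie over the boundary of the image of $\PP$. The difference is in the mass estimate. Toth and Zelditch obtain a singular orbit from the theorems of Ma\~n\'e and Burago--Ivanov. Its type is unknown, so they use classical and quantum normal forms, a singular local Weyl law and a small scale calculus, and they compute with elliptic, hyperbolic and complex hyperbolic models. We choose the orbits so that they minimize a conserved quantity. The variational principle and G{\aa}rding's inequality then replace all of these tools, and $\pi(Z)$ need not be a submanifold. Their method also estimates eigenfunctions attached to a {\it prescribed} singular orbit, with an exponent depending on its dimension (\cite[Lemma 3]{TZ2}, \cite{Z}). We neither use nor reprove that estimate.

We end the introduction with the sources of the other ideas. That the squared distance from a generic point is a Morse function is classical \cite[\S6]{Mi}, and Proposition \ref{GENERIC} adapts the argument to a moment map. Morse--Bott functions of the form $f\circ\PP$ were constructed in two degrees of freedom by Pelayo, Ratiu and V\~u Ng\d{o}c \cite[Theorem 4.6]{PRV}. The bottom of the spectrum of a linear or quadratic function of commuting operators is used in \cite{PPV, PV} to recover the image of the moment map from the joint spectrum. Finally, Proposition \ref{GARDING} is a variant of the well-known wave packet proof of the sharp G{\aa}rding inequality \cite{CF, F}.

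\section{Geometry of the moment map}

In this section we recall the non-degeneracy condition and prove Lemma \ref{WELL}. Only the implicit function theorem and Fubini's theorem are needed.

\subsection{Non-degenerate singular points}\label{END}

Let $z$ be a singular point of rank $\ell<n$. Reorder the components of $\PP$ so that the first $\ell$ have independent differentials at $z$, and call these $s=(s_1,\dots,s_\ell)$. Their Hamilton fields are independent, commute, and annihilate $\PP$. By straightening these fields we get coordinates
$$(t,s,w)\in\R^\ell\times\R^\ell\times\R^{2(n-\ell)}$$
near $z$ in which the fields are $\partial_{t_1},\dots,\partial_{t_\ell}$ and
$$\PP=(s,q(s,w)),\qquad q(s,w)\in\R^{n-\ell}.$$
We call such a chart {\it adapted}. A point of the chart has rank $\ell$ exactly when $\partial_wq=0$ there.

The variables $w$ are coordinates on the reduced symplectic space. The point $z$, or its orbit, is {\it Eliasson non-degenerate} if the Hessians $\partial_w^2(\tau\cdot q)(z)$, $\tau\in\R^{n-\ell}$, form a Cartan subalgebra of the Lie algebra of quadratic forms \cite{El}, \cite[\S1.2]{TZ2}. After complexification, a Cartan subalgebra is spanned by the forms $x_j\xi_j$ in suitable linear symplectic coordinates, so the determinant does not vanish identically on it. Hence
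\begin{equation}\label{ND}
\det\partial_w^2(\tau_0\cdot q)(z)\ne0\qquad\text{for some }\tau_0\in\R^{n-\ell}.
\end{equation}
This is the only consequence of non-degeneracy that we use.

\begin{defn}
A vector $\nu\in\R^n$ is a {\it normal} at the singular point $z$ if $d(\nu\cdot\PP)(z)=0$. It is a {\it good} normal if, in addition, the Hessian of $\nu\cdot\PP$ at $z$, restricted to $\ker d\PP(z)$, has rank $2(n-\ell)$.
\end{defn}

At any rank $\ell$ point of an adapted chart, $\ker d\PP=\{ds=0\}$ and the normals are the vectors
\begin{equation}\label{NORMAL}
\nu=(-\partial_s(\tau\cdot q),\,\tau),\qquad\tau\in\R^{n-\ell}.
\end{equation}
Such a normal is good if and only if $\det\partial_w^2(\tau\cdot q)\ne0$.

\begin{prop}\label{GENERIC}
Almost every $a\in\R^n$ has the following property: whenever $\PP(z)-a$ is a normal at a non-degenerate singular point $z$, it is a good normal.
\end{prop}

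\begin{proof}
Take an adapted chart at a non-degenerate point of rank $\ell$, and $\tau_0$ as in (\ref{ND}). After shrinking the chart, (\ref{ND}) holds throughout it, and by the implicit function theorem the solutions of $\partial_w(\tau_0\cdot q)=0$ form a smooth graph $w=W(s)$. Every rank $\ell$ point of the chart lies on this graph. Put
$$E(s,\tau)=\big(s+\partial_s(\tau\cdot q),\ q-\tau\big),\qquad D(s,\tau)=\det\partial_w^2(\tau\cdot q),$$
where $q$ and its partial derivatives are evaluated at $(s,W(s))$. If $\PP(z)-a$ is a normal which is not good, at a rank $\ell$ point $z$ of the chart, then $a\in E(\{D=0\})$ by (\ref{NORMAL}).

For each $s$, the function $D(s,\cdot)$ is a polynomial which is non-zero at $\tau_0$. So $\{D=0\}$ is a null set in $\R^\ell\times\R^{n-\ell}=\R^n$, and so is its image under the smooth map $E$. For each $\ell$, countably many such charts cover the non-degenerate points of rank $\ell$.
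\end{proof}

\subsection{Proof of Lemma \ref{WELL}}

Since $p_1=|\xi|_g$, the map $\PP$ is proper, and its image $B=\PP(T^*M)$ is a closed set different from $\{0\}$ and from $\R^n$. As $\R^n-0$ is connected, $B$ has a boundary point $b_0\ne0$. The set of $a\notin B$ with $|a-b_0|<|a|$ is open and non-empty. Choose $a$ in it as in Proposition \ref{GENERIC}, and let $c$ be a point of $B$ nearest to $a$. Then $c\ne0$ and $\nu:=c-a\ne0$. Define
\begin{equation}\label{POLY}
\begin{aligned}
f(b)&=\big(|b-a|^2-|c-a|^2\big)+|b-c|^2\\
&=2\nu\cdot(b-c)+2|b-c|^2.
\end{aligned}
\end{equation}
The term in parentheses on the first line is non-negative on $B$, so
\begin{equation}\label{LOWER}
F\ge|\PP-c|^2.
\end{equation}
Thus $Z=\PP^{-1}(c)$, which is a non-empty compact subset of $T^*M-0$.

Let $z\in Z$. It is a minimum of $F$, so $0=dF(z)=2\,d(\nu\cdot\PP)(z)$. Therefore $z$ is singular, of some rank $\ell<n$, and $\nu=\PP(z)-a$ is a normal at $z$. By the choice of $a$ it is good.

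In an adapted chart at $z$, the function $F$ depends only on $(s,w)$. Its Hessian $H$ at $z$ in these variables is positive semi-definite, and we claim that it is definite. Suppose $Hv=0$, where $v=(\dot s,\dot w)$. By (\ref{LOWER}), $F\ge|s-s(z)|^2$, so $\dot s=0$. Since $\PP-c$ and $\partial_w\PP$ vanish at $z$, the $ww$-block of $H$ is $2\partial_w^2(\nu\cdot\PP)(z)$, by (\ref{POLY}). This block is invertible because $\nu$ is good. So $\dot w=0$, and the claim follows.

By Taylor's formula, near $z$ we have
$$F\ge C^{-1}\big(|s-s(z)|^2+|w-w(z)|^2\big).$$
Hence $Z$ coincides near $z$ with the $\ell$-dimensional submanifold $\{s=s(z),\ w=w(z)\}$. Since $\pi$ is locally Lipschitz, (\ref{GROWTH}) also holds near $z$. Finitely many such neighbourhoods cover $Z$. Outside their union $F$ has a positive lower bound, by (\ref{LOWER}) and properness, while $\dist(x,\pi(Z))$ is bounded. \qed

\subsection{Remarks on the hypotheses}\label{REM}

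The two remarks below are not needed for Theorem \ref{LP}. They compare its hypotheses with those of \cite{TZ1, TZ2}.

\medskip
\noindent{\bf Remark (i): On flat tori.}
On a flat torus, a continuous function invariant under the geodesic flow depends only on $\xi$. Every non-empty level of $\PP$ then contains an $n$-torus, and the conclusion of Lemma \ref{WELL} fails. So for $n\ge2$, a system with $P_1=\sqrt\Delta$ on a flat torus always has degenerate singular points. This is why no exception appears in Theorem \ref{LP}. By contrast, the hypotheses hold in every dimension for the metric $dr^2+m(r)^2|d\theta|^2$ on $S^1\times T^{n-1}$, where $m$ is a positive Morse function and $P_{j+1}=D_{\theta_j}$.

The equation $P_1=\sqrt\Delta$ enters our proof only through two facts: the $P_j$ commute with $\Delta$, and $\PP$ is proper but not onto. The latter fails for the system $D_{x_1},\dots,D_{x_n}$ on a flat torus, which is allowed by the wider definition in \cite{TZ1}.

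\medskip
\noindent{\bf Remark (ii): On compact orbits.}
In \cite{TZ2}, compactness is part of the definition of a non-degenerate orbit, and each level of $\PP$ consists of finitely many orbits. We have assumed neither. If the finiteness is assumed, it is enough to require non-degeneracy of the compact singular orbits. Indeed, the proof above then shows that each compact orbit in $Z$ is open in $Z$, so the remaining orbits in $Z$ form a compact invariant set. This set is empty, by an argument from \cite{TZ1}: otherwise it would carry an invariant probability measure, which would give finite positive mass to a single non-compact orbit, and that is impossible.

\section{Wave packets and G{\aa}rding's inequality}

We now prove the two estimates needed for Lemma \ref{MASS}. Integrability plays no role in this section.

\subsection{Semiclassical background}

Let $A_\hbar$ be a self-adjoint semiclassical pseudodifferential operator of order zero on $M$, with principal symbol $\sigma$ independent of $\hbar$. We work in charts in which the Riemannian volume is Lebesgue measure. Let $K$ be a compact subset of a chart, and $\psi$ a real cutoff supported in the chart and equal to $1$ near $K$. Regard $\tilde\sigma=\psi^2\sigma$ as a function on $\R^{2n}$; it is bounded with all its derivatives. We use two basic facts of the calculus \cite[Chapters 4 and 14]{Zw}:
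\begin{itemize}
\item $\|[A_\hbar,\chi]\|_{L^2\to L^2}=O(\hbar)$ for $\chi\in C^\infty(M)$;
\item $\langle A_\hbar v,v\rangle=\langle Op^w_\hbar(\tilde\sigma)v,v\rangle+O(\hbar)\|v\|^2$ for $v$ supported in $K$.
\end{itemize}
Here $Op^w_\hbar$ is Weyl quantization and $\|\cdot\|$ is the $L^2$ norm.

For $z=(y,\eta)\in\R^{2n}$ and $v\in L^2(\R^n)$, put
$$e_z(x)=(\pi\hbar)^{-n/4}e^{i\eta\cdot x/\hbar-|x-y|^2/2\hbar},\qquad
d\mu_v=(2\pi\hbar)^{-n}|\langle v,e_z\rangle|^2\,dz.$$
Plancherel's theorem in $\eta$ gives, for $G\ge0$,
\begin{equation}\label{MARGINAL}
\int G(y)\,d\mu_v=\iint G(y)\,(\pi\hbar)^{-n/2}e^{-|x-y|^2/\hbar}\,|v(x)|^2\,dx\,dy.
\end{equation}
In particular $\mu_v$ has mass $\|v\|^2$. The standard relation between anti-Wick and Weyl symbols \cite[\S2.7]{F} reads
$$\int\tilde\sigma\,d\mu_v=\langle Op^w_\hbar(\tilde\sigma*\Gamma_\hbar)v,v\rangle,\qquad
\Gamma_\hbar(z)=(\pi\hbar)^{-n}e^{-|z|^2/\hbar}.$$
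Since $\Gamma_\hbar$ is an even probability density of variance $O(\hbar)$, the difference $\tilde\sigma*\Gamma_\hbar-\tilde\sigma$ is $O(\hbar)$ with all its derivatives. By the Calder\'on--Vaillancourt theorem, for $v$ supported in $K$,
\begin{equation}\label{WICK}
\langle A_\hbar v,v\rangle=\int\tilde\sigma\,d\mu_v+O(\hbar)\|v\|^2.
\end{equation}

\subsection{States of low energy}

\begin{prop}\label{GARDING}
Suppose that $\sigma(x,\xi)\ge\rho(x)^2$, where $\rho$ is a real Lipschitz function on $M$. Then the following hold for small $\hbar$.
\begin{itemize}
\item[(i)] $\|\rho u\|^2\le2\langle A_\hbar u,u\rangle+C\hbar\|u\|^2$ for all $u\in L^2(M)$.
\item[(ii)] If $\sigma$ has a zero, there are unit vectors $u_\hbar$ with $\langle A_\hbar u_\hbar,u_\hbar\rangle\le C\hbar$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Take a finite partition of unity $\sum\chi_i^2=1$ subordinate to charts. The commutator bound gives
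$$\langle A_\hbar u,u\rangle=\sum_i\langle A_\hbar\chi_iu,\chi_iu\rangle+O(\hbar)\|u\|^2,$$
so it suffices to treat a function $v$ supported in a set $K$ as above. The function $\tilde\rho=\psi\rho$ is Lipschitz on $\R^n$, whence
$$\tilde\rho(x)^2\le2\tilde\rho(y)^2+C|x-y|^2.$$
Integrate this against the measure in $(x,y)$ on the right of (\ref{MARGINAL}), and use $\tilde\rho^2\le\tilde\sigma$. The result is
$$\|\rho v\|^2\le2\int\tilde\sigma\,d\mu_v+C\hbar\|v\|^2.$$
Now apply (\ref{WICK}).

(ii) Let $\sigma(z_0)=0$. In a chart around $\pi(z_0)$ take $v=\chi e_{z_0}$, where $\chi$ is a cutoff equal to $1$ near $\pi(z_0)$, and let $K$ be the support of $\chi$. Then $\|v-e_{z_0}\|=O(\hbar^\infty)$. As $\tilde\sigma$ is non-negative, vanishes at $z_0$ and has bounded second derivatives, $\tilde\sigma(z)\le C|z-z_0|^2$. Also $|\langle e_{z_0},e_z\rangle|^2=e^{-|z-z_0|^2/2\hbar}$. So (\ref{WICK}) gives
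$$\langle A_\hbar v,v\rangle\le C(2\pi\hbar)^{-n}\int|z-z_0|^2e^{-|z-z_0|^2/2\hbar}\,dz+O(\hbar)=O(\hbar).$$
Put $u_\hbar=v/\|v\|$.
\end{proof}

\section{Blow-up of extremal eigenfunctions}

It remains to apply Proposition \ref{GARDING} to a function of $P_1,\dots,P_n$, and to pass from mass to $L^p$ norms.

\subsection{Mass of ground states: Proof of Lemma \ref{MASS}}

Let $F(x_0,\xi_0)=0$ with $\xi_0\ne0$. Choose $\beta\in C_0^\infty((0,\infty);[0,1])$ with $\beta(|\xi_0|_g^2)=1$, and set
$$A_\hbar=f(\hbar P_1,\dots,\hbar P_n)\,\beta(\hbar^2\Delta)+I-\beta(\hbar^2\Delta).$$
By the functional calculus \cite[Theorem 14.9]{Zw}, \cite[Proposition 2.1]{BGT}, $\beta(\hbar^2\Delta)$ is a semiclassical pseudodifferential operator with principal symbol $\beta(|\xi|_g^2)$, microlocalized in a compact subset of $T^*M-0$. On such a set the full semiclassical symbol of $\hbar P_j$ is $p_j+O(\hbar)$, with all derivatives, because $P_j$ is classical of order one. By the composition formula, $A_\hbar$ is a semiclassical pseudodifferential operator of order zero with principal symbol
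$$\sigma=\beta(|\xi|_g^2)\,F+1-\beta(|\xi|_g^2).$$
This is a convex combination of $F$ and $1$, so $\sigma\ge\rho^2$. It vanishes at $(x_0,\xi_0)$.

The operator $A_\hbar$ is diagonal, with real entries, in any orthonormal basis of joint eigenfunctions. By Proposition \ref{GARDING}(ii), one of these entries is at most $C\hbar$. Let $\phi$ be the corresponding basis element, with $\Delta\phi=\lambda^2\phi$. For small $\hbar$ the entry is less than $1$, which forces $\beta(\hbar^2\lambda^2)\ne0$. Thus $\lambda$ is comparable to $\hbar^{-1}$. By Proposition \ref{GARDING}(i),
$$\|\rho\phi\|^2\le C'\hbar\le C''\lambda^{-1}.$$
Letting $\hbar\to0$ gives the required sequence. The constants do not depend on the basis. \qed

\subsection{From mass to $L^p$ norms: Proof of Theorem \ref{LP}}

Take $f$ and $Z$ from Lemma \ref{WELL}. For small $\delta>0$, Lemma \ref{MASS} applies with $\rho=\delta\dist(\cdot,\pi(Z))$. By Chebyshev's inequality, if $R$ is a large enough constant, then at least half the $L^2$ mass of $\phi_k$ lies in
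$$T_k=\{x\in M:\ \dist(x,\pi(Z))\le R\lambda_k^{-1/2}\}.$$
For small $r$, the set $Z$ can be covered by $O(r^{1-n})$ balls of radius $r$, and so can its Lipschitz image $\pi(Z)$. The $r$-neighbourhood of $\pi(Z)$ therefore has volume $O(r)$, and $\mathrm{vol}(T_k)\le C\lambda_k^{-1/2}$. For $2<p\le\infty$, H\"older's inequality gives
$$\frac12\le\int_{T_k}|\phi_k|^2\,d\mathrm{vol}\le\|\phi_k\|_{L^p}^2\,\big(C\lambda_k^{-1/2}\big)^{1-\frac2p}.$$
This is the assertion of the theorem. \qed

\end{document}
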